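\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\FF}{\mathfrak F}
\newcommand{\GG}{\mathcal G}
\newcommand{\BB}{\mathcal B}
\newcommand{\NN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Wb}{\overline W}
\DeclareMathOperator{\sgn}{sgn}

\title{A sharp dependence threshold for the law of large numbers of random walks in random environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
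We consider uniformly elliptic random walks in random environments (RWRE) on $\Z^d$, $d\ge2$, when the environment is a finitary factor of an i.i.d.\ field with coding radius $R$. We prove that $X_n/n$ converges almost surely whenever the expected coding volume $\EE[R^d]$ is finite. No ballisticity condition is assumed, and correlations may decay polynomially. If $d\ge4$ and $\EE[R^{2d-1}]<\infty$, we also prove that the limit is deterministic.

The exponent $d$ is optimal. In every dimension $d\ge2$ we construct an arbitrarily small perturbation of the simple random walk which satisfies Sznitman's condition $(T)$, has $\EE[R^\alpha]<\infty$ for all $\alpha<d$, and for which $X_n/n$ almost surely has no limit.
\end{abstract}

\tableofcontents

\section{Introduction}

The first question about a random walk in a random environment is whether it has a velocity. For uniformly elliptic i.i.d.\ environments the answer is now complete. Sznitman and Zerner \cite{SZ99,Ze02} proved that $X_n/n$ converges to a limit with at most two values. Zerner and Merkl \cite{ZM01} showed that the limit is deterministic when $d=2$, and Berger \cite{Be08} that at most one value is non-zero when $d\ge5$. The recent preprints \cite{OAIa,OAIb} establish the directional zero--one law for $d\ge3$ and show that directional transience implies ballisticity. The zero--one law is extended to a finite range of dependence in \cite{OAIc}.

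Less is known when the range of dependence is infinite. Comets and Zeitouni \cite{CZ04} obtained a law of large numbers for cone mixing environments, and Rassoul-Agha \cite{RA03} for strong mixing Gibbs fields, in both cases under a ballisticity hypothesis. For strong mixing Markov fields, Guerra \cite{Gue19} and Guerra, Valle and Vares \cite{GVV} weakened that hypothesis to condition $(T)$ and then to a polynomial condition, and proved an invariance principle when the exponential mixing rate is large compared with the ellipticity. Without ballisticity hypotheses, Rassoul-Agha \cite{RA05} and Guo \cite{Guo14} proved the two-valued law for exponentially mixing Markov fields, and Guo extended Berger's theorem to them. In the other direction, Bramson, Zeitouni and Zerner \cite{BZZ06} built a polynomially mixing environment with two opposite velocities; see also \cite{He13} and \cite[Section 9]{BHT20}.

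These results leave open how much dependence the law of large numbers can tolerate. We answer this question within the class of finitary factors, where dependence is measured by a single random variable, the coding radius.

Let $d\ge2$. We write $|\cdot|$ for the supremum norm, $B(x,r)=\{y\in\Z^d:|y-x|\le r\}$, $\#A$ for the cardinality of $A$, and $\Lambda=\{\pm e_1,\dots,\pm e_d\}$. An environment $\omega$ assigns to each $x\in\Z^d$ a probability vector $\omega_x=(\omega(x,e))_{e\in\Lambda}$. We always assume uniform ellipticity: for some $\kappa>0$,
\begin{equation}\label{ell}
\omega(x,e)\ge2\kappa\qquad\text{for all }x\in\Z^d,\ e\in\Lambda .
\end{equation}
Under the \emph{quenched law} $P_{x,\omega}$, the Markov chain $(X_n)_{n\ge0}$ starts at $x$ and jumps from $y$ to $y+e$ with probability $\omega(y,e)$. The \emph{annealed law} $P_x$ is obtained by first drawing the environment, whose law and expectation are denoted by $\PP$ and $\EE$.

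\begin{definition}\label{deffin}
Let $\xi=(\xi_x)_{x\in\Z^d}$ be an i.i.d.\ field, or more generally a stationary field with a finite range of dependence, with values in an arbitrary measurable space. Let $\theta_x$ denote the spatial shift. The environment is \emph{finitary with coding radius $R$} if $\omega_x=F(\theta_x\xi)$ for a measurable map $F$, and $R=R(\xi)$ is an almost surely finite integer such that, for every $r$, the variables $\one\{R=r\}$ and $\omega_0\one\{R=r\}$ are measurable functions of $(\xi_y)_{y\in B(0,r)}$. We put $R_x=R(\theta_x\xi)$.
\end{definition}

In words, one finds $\omega_x$ by reading $\xi$ in growing boxes around $x$ and stopping at radius $R_x$. Our first result is the law of large numbers.

\begin{theorem}\label{th1}
Let the environment be finitary with $\EE[R^d]<\infty$. Then
\[
V=\lim_{n\to\infty}\frac{X_n}{n}
\]
exists $P_0$-a.s. Up to a null set, $V$ takes at most two non-zero values, and if there are two they point in opposite directions. In particular, $V$ is deterministic if $\limsup_n X_n\cdot\ell/n>0$ almost surely for some $\ell\in\mathbb R^d$.
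\end{theorem}

In dimension at least four, a higher moment makes the velocity deterministic with no assumption on the behaviour of the walk.

\begin{theorem}\label{th2}
Let $d\ge4$ and let the environment be finitary with $\EE[R^{2d-1}]<\infty$. Then there is $v\in\mathbb R^d$ such that $X_n/n\to v$, $P_0$-a.s.
\end{theorem}

The exponent in Theorem \ref{th1} cannot be lowered, even for weak disorder with a uniform drift.

\begin{theorem}\label{th3}
Let $d\ge2$ and $\delta\in(0,1/2]$. There is a field of signs $a_x(i)\in\{-1,1\}$, $x\in\Z^d$, $2\le i\le d$, such that the environment
\begin{equation}\label{example}
\omega(x,\pm e_1)=\frac{1\pm\delta}{2d},\qquad \omega(x,\pm e_i)=\frac{1\pm\delta a_x(i)}{2d}\quad(2\le i\le d)
\end{equation}
is finitary over an i.i.d.\ field, with $\EE[R^\alpha]<\infty$ for every $\alpha<d$, and $P_0$-a.s.
\[
\liminf_{n\to\infty}\frac{X_n\cdot e_2}{n}\le-\frac{\delta}{4d},\qquad
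\limsup_{n\to\infty}\frac{X_n\cdot e_2}{n}\ge\frac{\delta}{4d}.
\]
\end{theorem}

\begin{remark}\leavevmode
\begin{itemize}
\item[(1)] The moment assumptions hold for every finitely dependent environment and for independently coloured Poisson--Voronoi tessellations. They also hold for local functions of the Ising model at any $\beta<\beta_c$ \cite{BS99,HS22}, and of finite-valued Markov random fields with exponential strong spatial mixing \cite{Sp20}. In all these cases $R$ has exponential tails. Our theorems need neither such tails, nor a Markov property, nor a relation between the mixing rate and $\kappa$.
\item[(2)] Theorem \ref{th1} rests on an exact i.i.d.\ regeneration structure, given in Proposition \ref{propreg}. The existence of such a structure in mixing environments is mentioned as unknown in the introduction of \cite{GVV}.
\item[(3)] In \eqref{example} the local drift is bounded below in every direction close to $e_1$. The example therefore satisfies Kalikow's condition, condition $(T)$ and all the polynomial conditions. Its covariances at distance $r$ are $O(r^{-\alpha})$ for every $\alpha<d$. The counterexample in \cite{BHT20} imposes a drift on entire large regions. In ours, scale $r$ controls only a fraction $r^{-d+o(1)}$ of the sites.
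\item[(4)] We do not decide whether $V$ is always deterministic when $d\in\{2,3\}$, or when $d\ge4$ and only $\EE[R^d]<\infty$ is assumed. We also do not prove a directional zero--one law for walks of zero speed.
\end{itemize}
\end{remark}

Section \ref{secpre} studies the part of $\xi$ that the walk reads. Theorems \ref{th1}, \ref{th2} and \ref{th3} are proved in Sections \ref{secreg}, \ref{secdet} and \ref{secex}. The appendix constructs the random nets used in Section \ref{secex}.

\medskip
\noindent\emph{Overview of the proofs}

\begin{enumerate}
\item We attach to each step the box of variables read in order to make it. The walk could be attracted to sites with a large coding radius. We show that, even so, the large boxes it uses cover only a small proportion of the levels in any direction. This is where $\EE[R^d]<\infty$ is used. The remaining levels produce regeneration times.
\item For Theorem \ref{th2}, suppose that the walk has non-zero speed with positive probability. A second moment computation shows that the expected number of visits to the origin, summed over all starting points, is infinite in almost every environment. Mass transport then forces the quenched probability of non-zero speed to be independent of the starting point. No information about the trajectories of zero speed is needed.
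\item For Theorem \ref{th3}, each scale funnels the walk through small gates and lets the next scale choose the direction taken at each gate. Scale $r$ can then steer the walk by acting on $r^{o(1)}$ sites per box of side $r$.
\end{enumerate}

\section{Preliminaries}\label{secpre}

The letters $c$ and $C$ denote positive constants that may change from line to line. Let $r_0$ be the range of dependence of $\xi$, and for $A\subset\Z^d$ put $\FF_A=\sigma(\xi_y:B(y,r_0)\subset A)$. These $\sigma$-algebras increase with $A$, and
\begin{equation}\label{indep}
\FF_A\text{ and }\FF_{A'}\text{ are independent whenever }A\cap A'=\emptyset .
\end{equation}
In Sections \ref{secpre}--\ref{secdet} we replace $R$ by $R+r_0+2$. Then $R\ge2$, and both $\one\{R_x=r\}$ and $\omega_x\one\{R_x=r\}$ are $\FF_{B(x,r)}$-measurable. We regard the radii as part of the environment. Note that $\xi$ is ergodic.

\subsection{The marked walk}

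We use the splitting of Comets and Zeitouni \cite{CZ04}. From $x$, for each $e\in\Lambda$, the walk makes a \emph{blind} step $e$ with probability $\kappa$ and a \emph{sighted} step $e$ with probability $\omega(x,e)-\kappa$. This does not change the law of $(X_n)$. Put $\rho_t=0$ if the step from time $t$ to $t+1$ is blind, and $\rho_t=R_{X_t}$ otherwise. Let
\[
\GG_t=\sigma(X_0,\dots,X_t,\rho_0,\dots,\rho_{t-1}),\qquad
\Gamma[s,t)=\bigcup_{s\le i<t}B(X_i,\rho_i).
\]
A \emph{word} $\gamma$ is a nearest neighbour path $(x_0,\dots,x_n)$ together with marks $(\varrho_0,\dots,\varrho_{n-1})$. Its \emph{support} is $\Gamma(\gamma)=\bigcup_{i<n}B(x_i,\varrho_i)$. Let $W(\gamma)$ be the quenched probability that the marked walk from $x_0$ begins with $\gamma$, and let $\Wb(\gamma)=\EE[W(\gamma)]$. The weight $W(\gamma)$ is a product of factors equal to $\kappa$ or to $(\omega(x_i,x_{i+1}-x_i)-\kappa)\one\{R_{x_i}=\varrho_i\}$. Hence it is $\FF_{\Gamma(\gamma)}$-measurable. Marked words are used in a similar way, with a fixed radius, in \cite{OAIc}.

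\begin{lemma}\label{lemmeas}
Let $A\subset\Z^d$, $n\le\infty$ and $E\in\GG_n$. Then $P_{x,\omega}[E,\ \Gamma[0,n)\subset A]$ is $\FF_A$-measurable. In particular it is independent of $W(\gamma)$ when $\Gamma(\gamma)\cap A=\emptyset$.
\end{lemma}

\begin{proof}
For finite $n$ it is a sum of weights of words supported in $A$. For $n=\infty$ and a cylinder event $E$ it is a decreasing limit of such sums. The general case follows from the monotone class theorem.
\end{proof}

We shall also use the following consequence of the strong law for martingales, applied to each residue class modulo $M$. If the variables $Y_t$ are uniformly bounded and $Y_t$ is $\GG_{t+M}$-measurable, then
\begin{equation}\label{mlln}
\frac1n\sum_{t<n}\big(Y_t-E_0[Y_t\mid\GG_t]\big)\longrightarrow0\qquad P_0\text{-a.s.}
\end{equation}

\subsection{A covering of the support}

For $j\ge0$ let $\mathcal Q_j$ be the partition of $\Z^d$ into dyadic cubes of side $2^j$. For $Q\in\mathcal Q_j$ let $Q^{(a)}$ be the set of sites within distance $a2^j$ of $Q$, and let $\sigma_Q$ be the hitting time of $Q^{(3)}$. We say that $Q$ is
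\begin{itemize}
\item \emph{bad} if $R_x>2^j$ for some $x\in Q$;
\item \emph{clean} if $\sigma_Q<\infty$ and $\Gamma[0,\sigma_Q)\cap Q^{(1)}=\emptyset$.
\end{itemize}
Badness is an event in $\FF_{Q^{(1)}}$. Its probability $\beta_j$ is at most $2^{jd}\,\PP[R>2^j]$, so that
\begin{equation}\label{beta}
\sum_j\beta_j\le C\,\EE[R^d],\qquad \sum_j2^{j(d-1)}\beta_j\le C\,\EE[R^{2d-1}].
\end{equation}
Let $\NN_j(n)$ be the set of clean bad cubes $Q\in\mathcal Q_j$ with $\sigma_Q<n$.

\begin{lemma}\label{lemcover}
Assume $\EE[R^d]<\infty$.
\begin{itemize}
\item[(i)] If $t<n$ and $\rho_t>2^J$, then $B(X_t,\rho_t)\subset Q^{(6)}$ for some $j\ge J$ and $Q\in\NN_j(n)$.
\item[(ii)] $E_0[\#\NN_j(n)]\le C\beta_j(1+n2^{-j})$.
\item[(iii)] $P_0$-a.s., for every $J$,
\[
\limsup_{n\to\infty}\frac1n\sum_{j\ge J}2^j\,\#\NN_j(n)\le C\sum_{j\ge J}\beta_j .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) For a sighted step $t<n$ define $j(t)$ by $2^{j(t)}<\rho_t\le2^{j(t)+1}$. We prove by induction on $t$ that $B(X_t,6\cdot2^{j(t)})\subset Q^{(6)}$ for some $j\ge j(t)$ and $Q\in\NN_j(n)$.

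The cube $Q\in\mathcal Q_{j(t)}$ containing $X_t$ is bad and has $\sigma_Q\le t$. If it is clean, we are done. Otherwise there is $s<\sigma_Q$ such that $B(X_s,\rho_s)$ meets $Q^{(1)}$. Since $X_s\notin Q^{(3)}$, we have $\rho_s>2^{j(t)+1}$, that is, $j(s)>j(t)$. Moreover $|X_t-X_s|\le\rho_s+2^{j(t)+1}\le3\cdot2^{j(s)}$. Therefore $B(X_t,6\cdot2^{j(t)})\subset B(X_s,6\cdot2^{j(s)})$, and the induction hypothesis applies to $s$.

(ii) Let $I_Q=\one\{Q\text{ is clean},\,\sigma_Q<n\}$ and $Y_Q=\one\{Q\text{ is bad}\}-\beta_j$. Cutting the path into segments of $2^j$ steps gives the deterministic bound
\begin{equation}\label{count}
\sum_{Q\in\mathcal Q_j}I_Q\le C(1+n2^{-j}).
\end{equation}
The quenched mean of $I_Q$ is a sum of weights of words supported outside $Q^{(1)}$. By \eqref{indep}, $I_Q$ and $Y_Q$ are independent under $P_0$. This proves (ii).

(iii) By monotonicity in $n$ it is enough to consider $n=2^k$. If $j\ge k$, the cubes of $\NN_j(2^k)$ are bad and lie within distance $4\cdot2^j$ of the origin. Since $\sum_j\beta_j<\infty$, the Borel--Cantelli lemma shows that these sets are all empty once $k$ is large.

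For $j<k$ put $M_{j,k}=\sum_{Q\in\mathcal Q_j}I_QY_Q$. By \eqref{count},
\[
\#\NN_j(2^k)\le C\beta_j2^{k-j}+|M_{j,k}| .
\]
Suppose that $Q^{(1)}$ and $\widetilde Q^{(1)}$ are disjoint. Decompose the expectation of $I_QY_QI_{\widetilde Q}Y_{\widetilde Q}\one\{\sigma_Q\le\sigma_{\widetilde Q}\}$ according to the word $\gamma$ followed up to time $\sigma_{\widetilde Q}$. In each term, $W(\gamma)Y_Q$ is measurable outside $\widetilde Q^{(1)}$, hence independent of the centred variable $Y_{\widetilde Q}$. The expectation therefore vanishes, and the same holds on $\{\sigma_{\widetilde Q}<\sigma_Q\}$. So each summand of $M_{j,k}$ is orthogonal to all but $C$ others. Since $E_0[I_QY_Q^2]\le\beta_jE_0[I_Q]$, we obtain $E_0[M_{j,k}^2]\le C\beta_j2^{k-j}$. By the Cauchy--Schwarz inequality,
\[
E_0\Big[\Big(\sum_{j<k}2^{j-k}|M_{j,k}|\Big)^2\Big]
\le C\sum_{j<k}2^{3(j-k)/2}E_0[M_{j,k}^2]\le C\sum_{j<k}2^{(j-k)/2}\beta_j .
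\]
The right-hand side is summable in $k$. Hence $\sum_{j<k}2^{j-k}|M_{j,k}|\to0$ almost surely, and (iii) follows.
\end{proof}

\section{An exact renewal structure and proof of Theorem \ref{th1}}\label{secreg}

In this section $\EE[R^d]<\infty$. Fix $l\in\Z^d\setminus\{0\}$ and a vector $e_*\in\Lambda$ with $e_*\cdot l\ge1$. We call $x\cdot l$ the \emph{height} of $x$, and put $z_t=X_t\cdot l$ and $L=\sum_i|l_i|$. Define
\[
\BB_l=\Big\{\limsup_{n\to\infty}\frac{z_n}{n}>0\Big\},\qquad
D_n=\big\{\Gamma[0,n)\subset\{x:x\cdot l\ge z_0\}\big\},\qquad D=D_\infty .
\]
A time $t$ is \emph{fresh} if $\Gamma[0,t)\subset\{x:x\cdot l<z_t\}$. It is a \emph{cut time} if it is fresh and $\Gamma[t,\infty)\subset\{x:x\cdot l\ge z_t\}$.

\subsection{Existence of fresh times}

The following deterministic lemma plays the role of \cite[Lemma 3]{Ze02}. A time $t$ is a \emph{record} if $z_t>z_s$ for all $s<t$.

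\begin{lemma}\label{lemrec}
Let $(z_t)$ be an integer sequence with $z_0=0$, increments bounded by $L$, and $\limsup z_n/n>0$. There are $\varepsilon>0$ and $n_k\to\infty$ with the following property. For every $a$ there is $b$ such that, for every $M>b$ and all large $k$, at least $\varepsilon n_k$ records $t<n_k$ satisfy
\[
z_{t+s}\ge z_t+a\qquad\text{for all }b\le s\le M .
\]
\end{lemma}

\begin{proof}
Choose $\varepsilon$ and $n_k$ with $z_{n_k}\ge2\varepsilon Ln_k$. The sequence $(z_{t+1}-z_t,\one\{t\text{ is a record}\})_{t\ge0}$ takes values in a finite set. Passing to a subsequence, we may assume that the empirical measures of its first $n_k$ shifts converge weakly to a shift-invariant law $\mu$. Under $\mu$, write $S_s$ for the sum of the first $s$ increments and $\chi_s$ for the record indicator at time $s$.

Each record raises the maximum by at most $L$, so $\mu[\chi_0=1]\ge2\varepsilon$. Each record raises it by at least one, so $\mu$-a.s.\ $S_s\ge\chi_1+\dots+\chi_s$ whenever $\chi_0=\chi_s=1$. By Birkhoff's theorem, $S_s/s$ and $(\chi_1+\dots+\chi_s)/s$ converge, and the second limit is almost surely positive on $\{\chi_0=1\}$. Thus $S_s\to\infty$ on that event. Given $a$, choose $b$ with
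\[
\mu[\chi_0=1,\ S_s\ge a\text{ for all }s\ge b]>\varepsilon .
\]
Restricting to $s\le M$ gives a larger event, which is a cylinder. The claim follows by weak convergence.
\end{proof}

\begin{proposition}\label{propfresh}
If $P_0[\BB_l]>0$, then $P_0[D]>0$. Moreover, $P_0$-a.s.\ on $\BB_l$, the fresh times have positive upper density.
\end{proposition}

\begin{proof}
For positive integers $a$, $b$ and $M>b$ define
\begin{align*}
F_t(a)&=\big\{\Gamma[0,t)\subset\{x:x\cdot l<z_t+a\}\big\},\\
E_t(a,b,M)&=F_t(a)\cap\big\{\Gamma[t+b,t+M)\subset\{x:x\cdot l\ge z_t+a\}\big\}.
\end{align*}
We claim that, almost surely on $\BB_l$, there are $\varepsilon$, $a$ and $b$ such that
\begin{equation}\label{freq}
\limsup_{n\to\infty}\frac1n\sum_{t<n}\one_{E_t(a,b,M)}\ge\frac\varepsilon2\qquad\text{for all }M>b .
\end{equation}

Take $\varepsilon$ and $n_k$ from Lemma \ref{lemrec}. Call an integer \emph{blocked} if it lies between the smallest and the largest height of $Q^{(6)}$, endpoints included, for some $Q\in\NN_j(2n_k)$ with $j\ge J$. By Lemma \ref{lemcover}(iii) we can choose $J$ so that, for large $k$, at most $\varepsilon n_k/2$ integers are blocked. Put $a=2^JL$, and let $b$ be the number that Lemma \ref{lemrec} associates with $2a$. Records have distinct heights. Hence, for at least $\varepsilon n_k/2$ of the records $t$ given by that lemma, $z_t+a$ is not blocked.

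Fix such a $t$. The boxes $B(X_s,\rho_s)$ with $s<t$ have centres of height less than $z_t$. Those with $t+b\le s<t+M$ have centres of height at least $z_t+2a$. If $\rho_s\le2^J$, the heights in the box differ from that of its centre by at most $a$. If $\rho_s>2^J$, Lemma \ref{lemcover}(i) places the box inside a set whose range of heights does not contain $z_t+a$. In both cases the box lies on the required side of the level $z_t+a$. Thus $E_t(a,b,M)$ occurs, and \eqref{freq} is proved.

We now bound the conditional probability of this event. Fix an initial word of length $t$ realizing $F_t(a)$, and let $H=\{x:x\cdot l\ge z_t+a\}$. By the quenched Markov property at time $t+b$, the quenched conditional probability of $E_t(a,b,M)$ is at most
\[
\sum_{y\in B(X_t,b)}P_{y,\omega}\big[\Gamma[0,M-b)\subset H\big].
\]
By Lemma \ref{lemmeas} this sum is independent of the weight of the initial word. The mean of each term is at most
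\[
P_0\big[\Gamma[0,M-b)\subset\{x:x\cdot l\ge-bL\}\big]\le\kappa^{-bL}P_0[D_{M-b}],
\]
where the inequality is obtained by prefixing $bL$ blind steps $e_*$. Therefore
\[
P_0[E_t(a,b,M)\mid\GG_t]\le(2b+1)^d\kappa^{-bL}P_0[D_{M-b}] .
\]
Apply \eqref{mlln} to the countably many triples $(a,b,M)$ and compare with \eqref{freq}. It follows that $P_0[D_{M-b}]$ stays bounded away from zero as $M\to\infty$. Hence $P_0[D]>0$.

Finally, if $F_t(a)$ occurs and the next $a$ steps are blind steps $e_*$, then $t+a$ is fresh. These steps have conditional probability $\kappa^a$ given $\GG_t$. By \eqref{mlln} and \eqref{freq}, the upper density of fresh times is at least $\kappa^a\varepsilon/2$.
\end{proof}

\subsection{Bridges}

Following the terminology for self-avoiding walks \cite{Ke63}, a word $\gamma$ of positive length from $x$ to $y$ is a \emph{bridge} if all heights in $\Gamma(\gamma)$ belong to $[x\cdot l,\,y\cdot l)$. It is \emph{irreducible} if it is not a concatenation of two bridges. Cutting a bridge at all the times at which it splits gives its unique factorization into irreducible bridges. The factors have supports in disjoint slabs.

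\begin{proposition}\label{propreg}
Assume $P_0[\BB_l]>0$. Let $\widehat P=P_0[\,\cdot\mid D]$ and let $\tau$ be the first positive cut time.
\begin{itemize}
\item[(i)] $\Wb$ is a probability on the irreducible bridges starting at $0$. Under $\widehat P$ the marked walk is a concatenation of i.i.d.\ irreducible bridges with this law.
\item[(ii)] $\widehat E[\tau]<\infty$.
\item[(iii)] $P_0$-a.s.\ on $\BB_l$, $X_n/n\to v_l:=\widehat E[X_\tau]/\widehat E[\tau]$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\gamma$ be a word from $0$ whose final time is fresh. By Lemma \ref{lemmeas}, for every event $E$,
\begin{equation}\label{factor}
P_0[\text{the walk follows }\gamma\text{ and then a translate of a path in }E\cap D]=\Wb(\gamma)\,P_0[E\cap D].
\end{equation}
In particular, at each fresh time $t\ge N$, the conditional probability given $\GG_t$ that there is a cut time in $[N,\infty)$ is at least $P_0[D]$. By L\'evy's zero--one law and Proposition \ref{propfresh}, there are almost surely infinitely many cut times on $\BB_l$.

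(i) A path belongs to $D$ and follows $\gamma$ up to time $\tau$ if and only if $\gamma$ is an irreducible bridge and the continuation belongs to $D$. In that case the later fresh times and cut times are exactly those of the continuation. Let $\vartheta$ be the total $\Wb$-weight of the irreducible bridges from $0$. By \eqref{factor}, the $\widehat P$-probability of at least $k$ positive cut times is $\vartheta^k$. By \eqref{factor} and the previous paragraph, infinitely many cut times occur with positive $\widehat P$-probability. Hence $\vartheta=1$, and iterating \eqref{factor} gives (i).

(ii) Let $\phi_k$ be the $k$-th positive fresh time. It is almost surely finite on $D$. By \eqref{factor},
\[
\widehat P[\phi_k\text{ is a cut time}]=P_0[\phi_k<\infty,\ D_{\phi_k}]\ge P_0[D].
\]
The indices $k$ for which $\phi_k$ is a cut time form a renewal process under $\widehat P$. By the elementary renewal theorem, the number of fresh times in $(0,\tau]$ has mean at most $1/P_0[D]$. If $\widehat E[\tau]$ were infinite, the strong law would give the fresh times density zero $\widehat P$-a.s. By \eqref{factor} the same would hold $P_0$-a.s.\ on the event that a cut time exists, and hence on $\BB_l$. This contradicts Proposition \ref{propfresh}.

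(iii) By (i), (ii) and the strong law, $X_n/n\to v_l$ holds $\widehat P$-a.s. By \eqref{factor} it holds $P_0$-a.s.\ on the event that a cut time exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th1}]
Outside $\bigcup_{e\in\Lambda}\BB_e$ we have $X_n/n\to0$. On each $\BB_e$ of positive probability, Proposition \ref{propreg} gives $X_n/n\to v_e$. So $V$ exists and takes finitely many values. Let $v$ and $v'$ be non-zero values of positive probability that do not point in opposite directions. There is $l\in\Z^d$ with $v\cdot l>0$ and $v'\cdot l>0$, and then $v=v_l=v'$. The remaining assertions follow.
\end{proof}

\section{A second moment estimate: Proof of Theorem \ref{th2}}\label{secdet}

In this section $d\ge4$ and $\EE[R^{2d-1}]<\infty$. There is nothing to prove if $V=0$ almost surely. After relabelling the directions we may therefore assume $P_0[\BB_{e_1}]>0$. We use Section \ref{secreg} with $l=e_1$, and write $H_n=\{x:x\cdot e_1=n\}$.

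Let $P_{x,y}$ be the annealed law of two marked walks, started at $x$ and $y$, which are independent given the environment. Primes refer to the second walk. By \eqref{indep}, a pair of words with disjoint supports has the same probability under $P_{x,y}$ as under $P_x\otimes P_y$. Two-walk estimates in dimension $d\ge4$ are classical in the study of the environment seen from the particle \cite{BSz02,BCR16}. Here only first moments of the regeneration pieces are available.

\subsection{Two walks in one environment}

\begin{lemma}\label{lemvol}
We have $\mathsf m:=\widehat E[\#\Gamma[0,\tau)]<\infty$.
\end{lemma}

\begin{proof}
By Lemma \ref{lemcover}(i), $\#\Gamma[0,n)\le n+C\sum_j2^{jd}\,\#\NN_j(n)$. By Lemma \ref{lemcover}(ii) and \eqref{beta}, the terms with $2^j\le n$ have total mean at most $Cn$, and the other terms all vanish with probability tending to one. Thus $\#\Gamma[0,n)/n$ is tight under $P_0$, and so under $\widehat P$. The successive bridges have disjoint supports and finite mean length. If $\mathsf m$ were infinite, the strong law would make this ratio tend to infinity.
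\end{proof}

\begin{lemma}\label{lemavoid}
There is $x\in H_0$ with $P_{0,x}\big[D\cap D',\ \Gamma[0,\infty)\cap\Gamma'[0,\infty)=\emptyset\big]>0$.
\end{lemma}

\begin{proof}
Under $\widehat P$, let $S_k$ be the position at the $k$-th cut time, with $S_0=0$. Put
\[
u(y)=\sum_{k\ge0}\widehat P[S_k=y],\qquad u_n^*=\sup_{y\in H_n}u(y).
\]
The heights of the $S_k$ increase strictly, so $\sum_{y\in H_n}u(y)\le1$. We first show that
\begin{equation}\label{usum}
\sum_{n\ge0}u_n^*<\infty .
\end{equation}
For $I\subset\{2,\dots,d\}$, the blind steps $e_i$, $i\in I$, followed by a blind step $e_1$ form an irreducible bridge of weight at least $\kappa^d$. So we can sample the increments of $S$ in such a way that each is, with probability $2^{d-1}\kappa^d$, a \emph{special} increment, uniform on $\{1\}\times\{0,1\}^{d-1}$. Let $b_k$ be the number of special increments among the first $k$. Condition on which increments are special and on the values of the others. The height of $S_k$ is then fixed, and its other coordinates are independent shifted binomial variables with $b_k$ trials. Hence
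\[
u_n^*\le C\sum_k\widehat E\big[\one\{S_k\in H_n\}\,(1+b_k)^{-(d-1)/2}\big].
\]
Summing over $n$ gives $C\sum_k\widehat E[(1+b_k)^{-(d-1)/2}]$. This is finite because $b_k$ is binomial and $d\ge4$, which proves \eqref{usum}.

Let $U(x)=\sum_yu(y)u(y-x)$. The contribution of $y\in H_n$ is at most $u_n^*$, and it tends to zero as $|x|\to\infty$ with $x\cdot e_1$ fixed. By \eqref{usum}, $U$ is bounded and tends to zero in the same limit. Put
\[
\psi(y)=\widehat P\otimes\widehat P\big[y\in\Gamma[0,\tau)-\Gamma'[0,\tau')\big],
\]
so that $\sum_y\psi(y)\le\mathsf m^2$. Each bridge is independent of its starting point. Summing over pairs of bridges gives
\[
\widehat P\otimes\widehat P\big[x\in\Gamma[0,\infty)-\Gamma'[0,\infty)\big]\le\sum_y\psi(y)\,U(x-y).
\]
The right-hand side tends to zero as $|x|\to\infty$ in $H_0$. So the event in the statement has positive probability under $P_0\otimes P_x$ for some $x\in H_0$. It is a decreasing limit of events made of pairs of words with disjoint supports, and therefore has the same probability under $P_{0,x}$.
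\end{proof}

Given an integer $K$, we call a word \emph{small} if its support has at most $K$ sites.

\begin{lemma}\label{lemmeet}
We have
\[
\sum_{x\in\Z^d}P_{0,x}[\text{the two walks begin with small words having the same endpoint}]\le(K+1)^2 .
\]
\end{lemma}

\begin{proof}
By ellipticity the range is infinite, so each walk has a longest small initial word. For a small word $\gamma$ ending at $y$, let $r\ge0$ be the largest integer with $\#(\Gamma(\gamma)\cup B(y,r))\le K+1$, and put $\Gamma^*(\gamma)=\Gamma(\gamma)\cup B(y,r)$. The quenched probability that one more step makes the support larger than $K$ is a function of $\min(R_y,r+1)$. Hence the quenched probability that $\gamma$ is the longest small initial word is $\FF_{\Gamma^*(\gamma)}$-measurable.

Let $\gamma$ and $\gamma'$ be the longest small initial words of the two walks. By \eqref{indep}, the event $\Gamma^*(\gamma)\cap\Gamma^*(\gamma')=\emptyset$ has the same probability under $P_{0,x}$ and under $P_0\otimes P_x$. The same is then true of its complement, which contains the event in the statement. The sum is therefore at most
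\[
E_0\otimes E_0\big[\#\big(\Gamma^*(\gamma)-\Gamma^*(\gamma')\big)\big]\le(K+1)^2 .\qedhere
\]
\end{proof}

\subsection{Visits to the origin from all starting points}

Define
\[
G(x,y)=\sum_{n\ge0}P_{x,\omega}[X_n=y],\qquad \pi(y)=\sum_{x\in\Z^d}G(x,y)\in[1,\infty].
\]

\begin{proposition}\label{proppi}
$\PP$-a.s., $\pi(0)=\infty$.
\end{proposition}

\begin{proof}
A \emph{node} of a bridge is the endpoint of one of its irreducible factors. Call a pair of bridges \emph{simple} if they have the same endpoint and no other common node. The weight of a pair is $\EE[W(\gamma)W(\gamma')]$. Put $q=P_{0,0}[D\cap D']\ge P_0[D]^2$.

For a simple pair starting at $(0,x)$, consider the event that the two walks follow it and that both continuations belong to $D$. By Lemma \ref{lemmeas}, its $P_{0,x}$-probability is $q$ times the weight of the pair. On this event the common endpoint is the lowest site that both walks occupy at a positive cut time. So different simple pairs give disjoint events. We draw two conclusions.

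First, let $\eta$ be the total weight of the simple pairs starting at $(0,0)$. Then
\[
q\eta\le P_{0,0}[D\cap D',\ \text{the walks visit a common site of positive height}]<q .
\]
For the strict inequality, let the second walk move by blind steps within $H_0$ to the site $x$ of Lemma \ref{lemavoid}, and apply that lemma. Thus $\eta<1$.

Second, by Lemma \ref{lemmeet}, the total weight of the simple pairs of small bridges starting at $(0,x)$, summed over all $x\in\Z^d$, is at most $(K+1)^2/q$.

Now fix $N\ge1$ and take $K=\lceil2\mathsf mN\rceil$. Let $Z$ be the sum of $W(\gamma)$ over all small bridges $\gamma$ ending at $0$. Clearly $Z\le\pi(0)$. For each $k$, the bridges from $0$ with $k$ irreducible factors have total $\Wb$-weight one. If $k\le N$, Markov's inequality shows that the small ones have weight at least $1/2$. By translation invariance,
\[
\EE[Z]\ge N/2 .
\]
Again by translation invariance, $\EE[Z^2]$ is the total weight of the pairs of small bridges that have a common endpoint and start at $(0,x)$ for some $x$. Cut such a pair at its common nodes. The first piece is a simple pair of small bridges, and each later piece is a simple pair with a common starting point. The pieces are supported in disjoint slabs, so their weights multiply. Hence
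\[
\EE[Z^2]\le\frac{(K+1)^2}{q(1-\eta)}\le CN^2 .
\]
The Paley--Zygmund inequality gives $\PP[\pi(0)\ge N/4]\ge c$ for every $N$, so $\PP[\pi(0)=\infty]>0$. By \eqref{ell}, $\pi(y+e)\ge\kappa\pi(y)$ for $e\in\Lambda$. The event $\{\pi(0)=\infty\}$ is therefore translation invariant, and by ergodicity it has probability one.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Put
\[
h(x)=P_{x,\omega}[\BB_{e_1}],\qquad \mathcal E(x)=\sum_{e\in\Lambda}\omega(x,e)\big(h(x+e)-h(x)\big)^2 .
\]
Under $P_{0,\omega}$, $h(X_n)$ is a martingale with values in $[0,1]$. By translation invariance,
\[
\EE[\pi(0)\mathcal E(0)]=\sum_y\EE[G(0,y)\mathcal E(y)]=E_0\Big[\sum_{n\ge0}\big(h(X_{n+1})-h(X_n)\big)^2\Big]\le1 .
\]
Proposition \ref{proppi} then gives $\mathcal E(0)=0$ almost surely. So $h$ is constant in space, and by ergodicity it equals $P_0[\BB_{e_1}]$. Since $h(X_n)\to\one_{\BB_{e_1}}$ and $P_0[\BB_{e_1}]>0$, we conclude that $P_0[\BB_{e_1}]=1$. By Proposition \ref{propreg}, $V=v_{e_1}$ almost surely.
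\end{proof}

\section{A renormalization scheme with sparse controls: Proof of Theorem \ref{th3}}\label{secex}

The idea that each scale simulates the next one while correcting isolated errors is borrowed from the theory of reliable cellular automata \cite{Ga01}.

Fix $\delta$, and put $\lambda=\delta/d$ and $A=\lceil1/\lambda\rceil$. We write $x=(x_1,x^\perp)$ and call $x_1$ the height of $x$. The integers $C_0,C_1,C_2,C_3,K,p_0$ are chosen in this order, each large in terms of $d$, $A$ and its predecessors. For $k\ge0$ set
\begin{equation}\label{scales}
\begin{gathered}
K_k=K(k+1)^2,\qquad p_{k+1}=K_kp_k,\qquad g_{k+1}=C_2p_k,\\
w_0=p_0,\qquad w_{k+1}=(K_k-C_3)w_k,\qquad s_k=w_k/p_k .
\end{gathered}
\end{equation}
For $K$ large, $s_k=\prod_{j<k}(1-C_3/K_j)\in[1/2,1]$ for every $k$.

\subsection{Construction of the environment}

Each level of the construction is a periodic pattern whose origin is supplied by a random net. The next lemma is proved in Appendix \ref{apx}.

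\begin{lemma}\label{lemnet}
For each integer $r\ge1$ there is a random set $N\subset\Z^d$, built from i.i.d.\ labels by a rule that commutes with translations and coordinate reflections, with the following properties.
\begin{itemize}
\item[(i)] Distinct points of $N$ are at distance greater than $r$, and every site is within distance $2r$ of $N$.
\item[(ii)] The set $N\cap B(0,12Ar)$ is finitary in the sense of Definition \ref{deffin}, with a coding radius $r\Theta$ satisfying $\PP[\Theta>t]\le Ce^{-ct}$. The constants depend only on $d$ and $A$.
\end{itemize}
\end{lemma}

For $k\ge1$ let $N_k$ be such a set with $r=p_{k+1}$, using independent labels for different $k$. Order the points of $N_k$ by height, breaking ties with further i.i.d.\ uniform labels. Write $y\preceq x$ if $|x^\perp-y^\perp|\le2A(x_1-y_1)$. This relation is transitive. Define the \emph{origin} $o_k(x)$ as the largest point $y\in N_k$ with $y\preceq x$. Then
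\begin{equation}\label{origin}
x\preceq x'\ \Longrightarrow\ o_k(x)\le o_k(x'),\qquad
|x-o_k(x)|\le12Ap_{k+1},\qquad
\PP[o_k(0)=y]\le p_{k+1}^{-d}.
\end{equation}
Indeed, the cone $\{y:y\preceq x\}$ contains $B(x-4re_1,2r)$, so $o_k(x)$ lies at most $6r$ below $x$. This gives the second statement. The third holds because a cube of side $r$ contains at most one point of the stationary set $N_k$.

The \emph{hubs} of level $k$ for an origin $o$ are the sites
\[
o+(np_k,\,w_km),\qquad n\in\Z,\quad m\in(n+2\Z)^{d-1}.
\]
For $x\in\Z^d$, $o=o_k(x)$ and $2\le i\le d$, define the \emph{pattern}
\[
\varphi^k_x(i)=(-1)^{\lfloor(x_1-o_1)/p_k\rfloor+\lfloor(x_i-o_i)/w_k\rfloor}.
\]
Between two consecutive layers of hubs, this sign points in coordinate $i$ away from the nearest hub of the lower layer and towards the nearest hub of the upper layer. We call $x$ a \emph{gate site} of level $k$ if there is a hub $z$ for the origin $o_k(x)$ with
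\[
0\le x_1-z_1<g_k\qquad\text{and}\qquad|x-z|\le2Ag_k .
\]
For $K$ large this hub is unique, and we denote it by $z_k(x)$. The fields $a^k$, $k\ge0$, are defined by
\begin{equation}\label{recursion}
a^{k-1}_x=\begin{cases}a^k_{z_k(x)}&\text{if $x$ is a gate site of level $k$,}\\ \varphi^k_x&\text{otherwise.}\end{cases}
\end{equation}
The environment is \eqref{example} with $a=a^0$.

\begin{lemma}\label{lemcode}
Almost surely, \eqref{recursion} determines all the fields $a^k$. The field $a^0$ is finitary, with $\EE[R^\alpha]<\infty$ for every $\alpha<d$.
\end{lemma}

\begin{proof}
By \eqref{origin} and $w_k\ge p_k/2$, a given site is a gate site of level $k$ with probability at most $C(g_k/p_k)^d\le CK_{k-1}^{-d}$.

To compute $a_0^0$, start from $x^0=0$ and put $x^k=z_k(x^{k-1})$ for as long as $x^{k-1}$ is a gate site of level $k$. Say that level $k$ is \emph{consulted} if $x^{k-1}$ is defined. This event and the site $x^{k-1}$ depend only on the levels below $k$. By independence of the levels,
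\[
\PP[\text{level $k$ is consulted}]\le C^{k}(p_0/p_{k-1})^d .
\]
This tends to zero, since $p_k$ grows faster than any exponential. So the recursion terminates. The same argument applies from any site and any level.

We have $|x^{k-1}|\le p_k$. To consult level $k$ it is enough to find $o_k(x^{k-1})$. By Lemma \ref{lemnet}, this requires only the labels in $B(0,p_{k+1}(1+\Theta_k))$, where $\Theta_k$ has an exponential tail, uniformly in $k$ and conditionally on the lower levels. The largest of these radii over the consulted levels is a coding radius $R$, and
\[
\EE[R^\alpha]\le C_\alpha\sum_{k\ge1}C^k\,p_{k-1}^{-d}\,p_{k+1}^{\alpha}.
\]
Since $p_{k+1}\le K^2(k+1)^4p_{k-1}$, the series converges for $\alpha<d$.
\end{proof}

\subsection{The walk follows the control at every level}

In this subsection the environment is fixed. Let $T_h$ be the hitting time of height $h$, and put $Z_h=X_{T_h}$. The height of the walk is a sum of i.i.d.\ variables of mean $\lambda$, so $T_h$ is finite above the starting height. We use the convention $\sgn0=1$.

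\begin{definition}\label{defob}
The walk is \emph{$k$-obedient} on an interval $I$ of heights if the following hold for all $h\le h'$ in $I$.
\begin{itemize}
\item[(O1)] $|Z_{h'}-Z_h|\le A(h'-h+p_k)$.
\item[(O2)] Let $2\le i\le d$ and $b\in\Z$. If $a^k_x(i)=\sgn(x_i-b)$ for all $x\in\bigcup_{h\le u\le h'}B(Z_u,2Ap_k)$, then
\[
|Z_{h'}\cdot e_i-b|\ge|Z_h\cdot e_i-b|+s_k(h'-h)-C_0p_k .
\]
\end{itemize}
\end{definition}

Taking $b$ far away in (O2), we see that if $a^k(i)$ is constant and equal to $\sigma$ on the same union of boxes, then
\begin{equation}\label{const}
\sigma\,(Z_{h'}-Z_h)\cdot e_i\ge s_k(h'-h)-C_0p_k .
\end{equation}
Call $x$ \emph{$k$-interior} if $o_k$ is constant on $B(x,3Ap_k)$. The next lemma says that obedience at one level makes the walk travel between hubs of the next level.

\begin{lemma}\label{lemhub}
Put $q=p_k$, $p=p_{k+1}$ and $w=w_{k+1}$. Suppose that $Z_h$ is $(k+1)$-interior, that $h$ is the height of a layer of level $k+1$ hubs for the origin $o_{k+1}(Z_h)$, and that the walk is $k$-obedient on $[h,h+p]$. Then $Z_{h+p}$ is within distance $C_1q$ of a hub $z'$ of height $h+p$. If in addition $Z_h$ is within distance $C_1q$ of a hub $z$ of height $h$, then
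\[
z'=z+(p,\,w\,a^{k+1}_z).
\]
\end{lemma}

\begin{proof}
Put $g=g_{k+1}$, $\Delta=2Aq$, $u_1=h+g+\Delta$ and $u_2=h+p-\Delta-1$. By (O1), consecutive points $Z_u$ are at distance at most $\Delta$, and the origin is constant on the union of the boxes $B(Z_u,\Delta)$, $h\le u\le h+p$.

Fix $i$. Call \emph{targets} the $i$-th coordinates of the hubs of height $h+p$. They are spaced $2w$ apart. Let $\Phi(u)\le w$ be the distance from $Z_u\cdot e_i$ to the nearest target. Suppose that $\Phi>\Delta$ on an interval $[u,u']\subset[u_1,u_2]$. On this interval the $i$-th coordinate stays between two consecutive targets, with midpoint $b$ say. The boxes in (O2) lie between the two layers and above the gates, so $a^k_x(i)=\sgn(x_i-b)$ on them. Hence
\begin{equation}\label{descent}
\Phi(u')\le\Phi(u)-s_k(u'-u)+C_0q .
\end{equation}
If $C_3\ge C_2+4A+1+2C_0$, then $s_k(u_2-u_1)-C_0q\ge s_k(p-C_3q)=w$. By \eqref{descent} there is then a first $u_*\in[u_1,u_2]$ with $\Phi(u_*)\le\Delta$. Applying \eqref{descent} to each later excursion of $\Phi$ above $\Delta$ gives $\Phi\le2\Delta+C_0q$ on $[u_*,u_2]$. For $K$ large, the nearest target does not change on this interval. By (O1), the distance from $Z_{h+p}\cdot e_i$ to that target is at most
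\[
2\Delta+C_0q+A(\Delta+1+q)\le C_1q,\qquad\text{provided }C_1\ge C_0+8A^2 .
\]
This holds for every $i$, and proves the first assertion.

Suppose now that $|Z_h-z|\le C_1q$, and put $\sigma=a_z^{k+1}(i)$. For $C_2$ large, (O1) shows that the boxes $B(Z_u,\Delta)$ with $h+\Delta\le u\le h+g-\Delta-1$ consist of gate sites attached to $z$. On them $a^k(i)=\sigma$. Using \eqref{const} on this interval and (O1) at its two ends, we get
\[
\sigma\,(Z_{u_1}-z)\cdot e_i\ge\tfrac12(g-2\Delta-1)-(C_0+C_1)q-A(3\Delta+1+2q)>\Delta+C_0q
\]
for $C_2$ large. For $K$ large we also have $|Z_{u_1}-z|<w-\Delta$. So on $[u_1,u_*)$ the midpoint considered above is $b=z_i$, and (O2) gives $|Z_u\cdot e_i-z_i|>\Delta$ there. Consequently the sign of $Z_u\cdot e_i-z_i$ cannot change before $u_*$. The target reached is $z_i+\sigma w$.
\end{proof}

\begin{proposition}\label{propob}
The constants can be chosen so that, for almost every environment, every $k\ge0$ and every $x\in\Z^d$,
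\[
P_{x,\omega}\big[\text{the walk is not $k$-obedient on }[x_1,x_1+2p_{k+1}]\big]\le2^{-k}.
\]
\end{proposition}

\begin{proof}
Let $\eta_k$ be the supremum of these probabilities over $x$.

\smallskip
\emph{Step 1: property (O1).} Put $n=A(2p_{k+1}+p_k)$. By Azuma's inequality, outside an event of probability $\eta_k'\le Cp_{k+1}^2\exp(-cp_k/K_k)$ we have
\begin{equation}\label{height}
|(X_t-X_s)\cdot e_1-\lambda(t-s)|\le p_k\qquad\text{for all }s\le t\le n .
\end{equation}
When \eqref{height} holds, the height $x_1+2p_{k+1}$ is reached by time $n$, and $T_{h'}-T_h\le A(h'-h+p_k)$. This gives (O1).

\smallskip
\emph{Step 2: level zero.} When $a_{X_t}(i)=\sgn(X_t\cdot e_i-b)$, the conditional mean increment of $|X_t\cdot e_i-b|$ is at least $\lambda$. Up to time $n$, only the $2n+1$ values of $b$ closest to $x_i$ need to be considered. By Azuma's inequality, outside an event of probability $Cp_1^3\exp(-cp_0/K)$, the martingale parts of all these processes change by at most $p_0$ on every subinterval of $[0,n]$.

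Assume this and \eqref{height}. Between times $T_u$ and $T_{u+1}$ the walk stays in $B(Z_u,2Ap_0)$. Under the hypothesis of (O2), the distance to $b$ therefore increases by at least $\lambda(T_{h'}-T_h)-p_0\ge h'-h-2p_0$. So (O2) holds if $C_0\ge2$. We conclude that $\eta_0\to0$ as $p_0\to\infty$, uniformly in the environment.

\smallskip
\emph{Step 3: from level $k$ to level $k+1$.} Put $p=p_{k+1}$ and $I=[x_1,x_1+2p_{k+2}]$. For $0\le j\le2K_{k+1}$, say that $j$ \emph{fails} if the walk is not $k$-obedient on $[x_1+jp,x_1+(j+2)p]$. By the strong Markov property, the probability that two indices differing by at least two both fail is at most $9K_{k+1}^2\eta_k^2$. Suppose that this does not happen, and that (O1) holds on $I$ at level $k+1$. We show that (O2) holds as well.

Call $h\in I$ \emph{disturbed} if $Z_h$ is not $(k+1)$-interior, or if the walk is not $k$-obedient on $[h,h+p]$. Heights of the second kind lie in two intervals of length $p$. To count those of the first kind, put $Z_h^\pm=Z_h\pm6Ap\,e_1$. Every $y\in B(Z_h,3Ap)$ satisfies $Z_h^-\preceq y\preceq Z_h^+$. By \eqref{origin}, if $Z_h$ is not interior then $o_{k+1}(Z_h^-)<o_{k+1}(Z_h^+)$. By (O1), $Z_h^+\preceq Z_{h'}^-$ whenever $h'-h\ge25Ap$. So non-interior heights that are $25Ap$ apart give distinct points $o_{k+1}(Z_h^+)$. These points are $p_{k+2}$-separated and lie within distance $Cp_{k+2}$ of $x$, so their number is bounded. Altogether, the disturbed heights are covered by $n_0$ intervals of length $p$, where $n_0$ depends only on $d$ and $A$.

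Let $[h,h']\subset I$, $i$ and $b$ satisfy the hypothesis of (O2) at level $k+1$. Split $[h,h']$ into at most $2n_0+1$ consecutive intervals, each of which has length at most $3p$ or contains no disturbed height. On an interval of length at most $3p$, (O1) gives the inequality in (O2) with error term $7Ap$.

On a longer undisturbed interval the origin $o_{k+1}(Z_u)$ is constant. Let $h_1<\dots<h_m$ be the heights of the layers of hubs in this interval. By Lemma \ref{lemhub}, for $j\ge2$ the point $Z_{h_j}$ is within distance $C_1p_k\le p$ of a hub $z^j$, and
\[
z^{j+1}=z^j+(p,\,w_{k+1}a^{k+1}_{z^j})\qquad(2\le j<m).
\]
By hypothesis $a^{k+1}_{z^j}(i)=\sgn(z^j_i-b)$. So each such move increases the distance to $b$ by exactly $w_{k+1}=s_{k+1}p$. The parts of the interval before $h_2$ and after $h_m$ have length at most $2p$. Hence the inequality in (O2) holds on this interval with error term $16Ap$.

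Adding up, (O2) holds on $[h,h']$ with $C_0=16A(2n_0+1)$. This constant depends only on $d$ and $A$, as the order of our choices requires.

\smallskip
\emph{Step 4: iteration.} We have proved that
\[
\eta_{k+1}\le9K_{k+1}^2\eta_k^2+\eta'_{k+1}.
\]
Choose $\varepsilon\in(0,1)$ with $36K_{k+1}^2\varepsilon\le2^k$ for all $k$. Then choose $p_0$ so large that $\eta_0\le\varepsilon$ and $\eta'_{k+1}\le\varepsilon2^{-k-2}$ for all $k$. By induction, $\eta_k\le\varepsilon2^{-k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th3}]
The statement about the coding radius is Lemma \ref{lemcode}. By Proposition \ref{propob} and the Borel--Cantelli lemma, $P_0$-a.s.\ the walk is $k$-obedient on $[0,2p_{k+1}]$ for all large $k$.

Put $C_4=C_2+A(4C_0+3)$. Let $E_k$ be the event that $o_{k+1}$ is constant on $B(0,C_4p_k)$ and that the first two coordinates of $o_{k+1}(0)$ are at distance greater than $2C_4p_k$ from $p_{k+1}\Z$ and $w_{k+1}\Z$ respectively. On $E_k$ this box contains no gate site of level $k+1$, and $a^k(2)=\varphi^{k+1}(2)$ takes a constant value $\sigma_k$ on it.

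We check that $\PP[E_k]\to1$. Along a segment of length $p_{k+2}$ in direction $e_1$, the function $o_{k+1}$ is monotone and takes at most $C$ values. By stationarity, its values at $\pm2C_4p_ke_1$ differ with probability at most $Cp_k/p_{k+2}$. When they agree, $o_{k+1}$ is constant on $B(0,C_4p_k)$. By \eqref{origin}, the condition on the coordinates fails with probability at most $C/K_k$.

Reflection of the second coordinate preserves the law of the labels and the event $E_k$, and reverses $\sigma_k$. So each of the events $E_k\cap\{\sigma_k=\pm1\}$ has probability tending to $1/2$. These events depend only on level $k+1$. By the second Borel--Cantelli lemma, each sign occurs for infinitely many $k$.

For such a $k$, sufficiently large, put $h=4C_0p_k$. By (O1), the boxes $B(Z_u,2Ap_k)$ with $0\le u\le h$ lie in $B(0,C_4p_k)$. Hence \eqref{const} gives
\[
\sigma_k\,X_{T_h}\cdot e_2\ge\frac h2-C_0p_k=\frac h4 .
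\]
Since $T_h/h\to1/\lambda=d/\delta$ almost surely, the theorem follows.
\end{proof}

\appendix
\section{Proof of Lemma \ref{lemnet}}\label{apx}

Let $U_x^t$, for $x\in\Z^d$ and $t\ge1$, be i.i.d.\ uniform variables. Call $y$ a \emph{peak} of round $t$ if $U^t_y$ is the largest label of that round in $B(y,r)$. Put $N^0=\emptyset$. Before round $t$, a site is \emph{uncovered} if its distance to $N^{t-1}$ exceeds $2r$. Obtain $N^t$ from $N^{t-1}$ by adding every peak of round $t$ that is within distance $r$ of an uncovered site. Let $N=\bigcup_tN^t$.

Two peaks of the same round are at distance greater than $r$, and a new point is at distance greater than $r$ from all earlier ones. So $N$ is separated as required.

If a cube of side $r$ contains a peak of round $t$, then none of its sites is uncovered after that round. Indeed, an uncovered site in the cube would cause the peak to be added. A given cube contains a peak with probability $r^d/(2r+1)^d\ge3^{-d}$, independently in different rounds. So every site is eventually covered, which completes (i).

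For (ii), cover $B(0,(12A+1)r)$ by a number of cubes of side $r$ that depends only on $d$ and $A$. Let $t_*$ be the first round by which each of them has contained a peak. Then $t_*$ has an exponential tail, uniformly in $r$, and is determined by the labels in $B(0,Cr)$. No point of $B(0,12Ar)$ is added after round $t_*$. Finally, whether $y\in N^t$ depends only on the labels within distance $3rt$ of $y$. Hence we may take $\Theta=C+3t_*$. \qed

\begin{thebibliography}{OAI26a}

\bibitem[Be08]{Be08} N. Berger. Limiting velocity of high-dimensional random walk in random environment. \emph{Ann. Probab.} \textbf{36} (2008) 728--738.

\bibitem[BCR16]{BCR16} N. Berger, M. Cohen and R. Rosenthal. Local limit theorem and equivalence of dynamic and static points of view for certain ballistic random walks in i.i.d.\ environments. \emph{Ann. Probab.} \textbf{44} (2016) 2889--2979.

\bibitem[BS99]{BS99} J. van den Berg and J. E. Steif. On the existence and nonexistence of finitary codings for a class of random fields. \emph{Ann. Probab.} \textbf{27} (1999) 1501--1522.

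\bibitem[BHT20]{BHT20} O. Blondel, M. R. Hil\'ario and A. Teixeira. Random walks on dynamical random environments with nonuniform mixing. \emph{Ann. Probab.} \textbf{48} (2020) 2014--2051.

\bibitem[BSz02]{BSz02} E. Bolthausen and A.-S. Sznitman. On the static and dynamic points of view for certain random walks in random environment. \emph{Methods Appl. Anal.} \textbf{9} (2002) 345--375.

\bibitem[BZZ06]{BZZ06} M. Bramson, O. Zeitouni and M. P. W. Zerner. Shortest spanning trees and a counterexample for random walks in random environments. \emph{Ann. Probab.} \textbf{34} (2006) 821--856.

\bibitem[CZ04]{CZ04} F. Comets and O. Zeitouni. A law of large numbers for random walks in random mixing environments. \emph{Ann. Probab.} \textbf{32} (2004) 880--914.

\bibitem[Ga01]{Ga01} P. G\'acs. Reliable cellular automata with self-organization. \emph{J. Stat. Phys.} \textbf{103} (2001) 45--267.

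\bibitem[Gue19]{Gue19} E. Guerra. On the transient $(T)$ condition for random walk in mixing environment. \emph{Ann. Probab.} \textbf{47} (2019) 3003--3054.

\bibitem[GVV19]{GVV} E. Guerra, G. Valle and M. E. Vares. Polynomial ballisticity conditions and invariance principle for random walks in strong mixing environments. arXiv:1911.01401.

\bibitem[Guo14]{Guo14} X. Guo. On the limiting velocity of random walks in mixing random environment. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} \textbf{50} (2014) 375--402.

\bibitem[HS22]{HS22} M. Harel and Y. Spinka. Finitary codings for the random-cluster model and other infinite-range monotone models. \emph{Electron. J. Probab.} \textbf{27} (2022).

\bibitem[He13]{He13} H. Heil. A stationary, mixing and perturbative counterexample to the 0-1-law for random walk in random environment in two dimensions. \emph{Electron. J. Probab.} \textbf{18} (2013).

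\bibitem[Ke63]{Ke63} H. Kesten. On the number of self-avoiding walks. \emph{J. Math. Phys.} \textbf{4} (1963) 960--969.

\bibitem[OAI26a]{OAIa} OpenAI. A directional zero--one law under strict ellipticity. Preprint, September 2026, github.com/openai/math.

\bibitem[OAI26b]{OAIb} OpenAI. Directional transience implies ballisticity. Preprint, September 2026, github.com/openai/math.

\bibitem[OAI26c]{OAIc} OpenAI. A directional zero--one law for finite-range-dependent random environments. Preprint, October 2026, github.com/openai/math.

\bibitem[RA03]{RA03} F. Rassoul-Agha. The point of view of the particle on the law of large numbers for random walks in a mixing random environment. \emph{Ann. Probab.} \textbf{31} (2003) 1441--1463.

\bibitem[RA05]{RA05} F. Rassoul-Agha. On the zero-one law and the law of large numbers for random walk in mixing random fields. \emph{Electron. Commun. Probab.} \textbf{10} (2005) 36--44.

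\bibitem[Sp20]{Sp20} Y. Spinka. Finitary codings for spatial mixing Markov random fields. \emph{Ann. Probab.} \textbf{48} (2020) 1557--1591.

\bibitem[SZ99]{SZ99} A.-S. Sznitman and M. P. W. Zerner. A law of large numbers for random walks in random environment. \emph{Ann. Probab.} \textbf{27} (1999) 1851--1869.

\bibitem[Ze02]{Ze02} M. P. W. Zerner. A non-ballistic law of large numbers for random walks in i.i.d.\ random environment. \emph{Electron. Commun. Probab.} \textbf{7} (2002) 191--197.

\bibitem[ZM01]{ZM01} M. P. W. Zerner and F. Merkl. A zero-one law for planar random walks in random environment. \emph{Ann. Probab.} \textbf{29} (2001) 1716--1732.

\end{thebibliography}

\end{document}
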